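# All conditional limit laws of the critical Bellman–Harris process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find every non-degenerate limit law for the size of a critical Bellman–Harris population conditioned on survival. No moment or tail condition is imposed beyond criticality. The limits form a two-parameter family, consisting of Vatutin's laws and new laws expressed through the Lambert function. Convergence forces regular variation of the offspring generating function, and for every positive index we obtain the exact domains of attraction. We also give necessary and sufficient conditions for a Yaglom limit under scaling by the conditional mean.

Each limit law counts the leaves of a Galton–Watson tree. Vatutin's dichotomy becomes the alternative between extinction and survival of that tree.

## 1 Introduction

A Bellman–Harris population develops as follows:

- one individual is born at time 0;
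- she lives for a random time $L$ and is then replaced by $N$ children, with $L$ and $N$ independent;
- all her descendants do the same, using independent copies of $(L,N)$.

An individual counts as alive at her birth time but not at her death time. Let $Z(t)$ be the population size at time $t$, and put
$$Q(t):=\mathrm P(Z(t)>0),\qquad \bar G(t):=\mathrm P(L>t),\qquad a:=\mathrm E(L)\le\infty .$$
Our only standing assumption is
$$\mathrm E(N)=1,\qquad \mathrm P(N=1)<1,\qquad \mathrm P(0<L<\infty)=1. \tag{1.1}$$
An integer-valued $L$ gives the discrete time model. Write
$$\Phi(u):=\mathrm E\big((1-u)^N-1+Nu\big),\qquad \varphi(u):=\Phi(u)/u,\qquad r(u):=u^2\varphi'(u).$$

The existing limit theory starts from the hypothesis
$$\varphi\text{ is regularly varying at }0\text{ with index }\alpha\in[0,1]. \tag{1.2}$$
For $L\equiv1$ and $\alpha>0$, Slack [8] found the conditional limit of $Q(t)Z(t)$. He later proved that this hypothesis is necessary [9].

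For a general $L$ with $a<\infty$, define $q$ by
$$aq'(t)=-\Phi(q(t)),\qquad q(0)=1, \tag{1.3}$$
and consider the balance condition
$$a<\infty,\qquad \bar G(t)/r(q(t))\to\kappa\in[0,\infty),\qquad t\to\infty. \tag{1.4}$$
When (1.2) holds with $\alpha>0$, three regimes are known.

- If $\kappa=0$, Slack's limit persists [3, 10].
- For sufficiently heavy, regularly varying $\bar G$, Vatutin [11] found a proper conditional limit for the unscaled $Z(t)$.
- If $0<\kappa<\infty$, a surviving population is either very large or of bounded size, each with positive probability [12]. This is *Vatutin's dichotomy*.

The case of a bounded oscillating ratio in (1.4) is treated in [13]. Sagitov [7] revisited the dichotomy for more general life laws, assuming $b=\frac12\mathrm{Var}(N)<\infty$ and $t^2\bar G(t)\to d$. In our notation this gives $\kappa=bda^{-2}$.

These theorems leave open whether irregular offspring and life length laws can produce other limits. Theorem 1 settles this question under (1.1) alone. Theorem 2 describes the domains of attraction, and Theorem 3 extends Slack's converse to arbitrary life lengths. The sufficiency assertions of Theorems 2(i) and 3, and of Theorem 2(ii) for regularly varying tails, go back to [3, 10–12]. They are reproved here along the way. To our knowledge, the classification, the converse statements and the limits with $\alpha=0$ are new.

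Section 3 contains the main argument, which compares the most recent common ancestors at two observation times. Section 4 deals with the domains of attraction.

An example shows what was missing from the known list. Suppose that, for some $C>0$,
$$\mathrm P(N>k)\sim Ck^{-1}(\ln k)^{-1-\beta},\qquad \beta>1. \tag{1.5}$$
Here $\alpha=0$, a case studied for Galton–Watson and Markov branching processes in [5, 6, 15]. Condition (1.4) now requires a stretched exponential tail, so $L$ has all moments. Nevertheless, if $\kappa=\gamma e^\gamma>0$, a surviving population consists of a single individual with limiting probability $\gamma/(1+\gamma)$.

## 2 The main results

We study the convergence
$$\mathrm P(Z(t)=k\mid Z(t)>0)\to \mathrm P(\eta=k),\qquad k=1,2,\ldots,\quad t\to\infty, \tag{2.1}$$
where $\eta$ takes values in $\{1,2,\ldots,\infty\}$. The limit is *non-degenerate* if it is not a point mass.

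Put $\ell_\alpha(x):=(x^\alpha-1)/\alpha$ and $\ell_0(x):=\ln x$. For
$$0\le\alpha\le1,\qquad 0<p<1,\qquad p(1+\alpha)\le1, \tag{2.2}$$
let $\mathcal V(\alpha,p)$ be the law for which $\pi=1-\mathrm E(z^\eta)$ is the unique root in $(0,1]$ of
$$p(\pi-1+z)+(1-p)\pi\ell_\alpha(\pi)=0,\qquad 0\le z<1. \tag{2.3}$$
Uniqueness follows from convexity in $\pi$. In terms of $g=1-\pi$, the equation reads $g=pz+B(g)$, where
$$B(s)=(1-p)\big(s+(1-s)\ell_\alpha(1-s)\big). \tag{2.4}$$
Thus $\eta$ is the number of leaves of a Galton–Watson tree with offspring generating function $p+B(s)$. Throughout, $\gamma:=p/(1-p)$, so the last constraint in (2.2) is $\alpha\gamma\le1$.

**Theorem 1.** *The non-degenerate laws arising in (2.1) under (1.1) are exactly the laws $\mathcal V(\alpha,p)$ with parameters (2.2). If the limit is $\mathcal V(\alpha,p)$, then (1.2) holds with the same $\alpha$.*

Let $S_n$ be the sum of $n$ independent copies of $L$. When $\bar G$ is everywhere positive, put
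$$v(t):=\Phi^{-1}\big(\bar G(t)\wedge\Phi(1)\big),\qquad n(t):=\lceil 1/\varphi(v(t))\rceil .$$

**Theorem 2.** *Assume (1.1) and (2.2).*

*(i) Let $\alpha>0$ and $\alpha\gamma<1$. Then (2.1) holds with limit $\mathcal V(\alpha,p)$ if and only if (1.2) holds and (1.4) holds with $\kappa=\gamma(1-\alpha\gamma)^{-1-1/\alpha}$. In this case $Q(t)\sim(1-\alpha\gamma)^{-1/\alpha}q(t)$.*

*(ii) Let $\alpha\gamma=1$. Then (2.1) holds with limit $\mathcal V(\alpha,p)$ if and only if (1.2) holds, $\bar G$ is everywhere positive, and*
$$\bar G(t-S_{n(t)})/\bar G(t)\to1\quad\text{in probability}, \tag{2.5}$$
$$\mathrm E\big(v(t-L);\,L\le t,\ v(t-L)>2v(t)\big)=o(\bar G(t)). \tag{2.6}$$
*In this case $Q(t)\sim v(t)$.*

*(iii) Conditions (1.5) and (1.4) with $\kappa=\gamma e^\gamma$ imply (2.1) with limit $\mathcal V(0,p)$, and $Q(t)\sim e^\gamma q(t)$.*

**Theorem 3.** *Under (1.1), the law of $Q(t)Z(t)$ given $Z(t)>0$ converges to that of some $\zeta$ with $\mathrm P(\zeta>0)>0$ if and only if (1.4) holds and (1.2) holds with $\alpha>0$. In this case*
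$$1-\mathrm E(e^{-\lambda\zeta})=(x^\alpha+\lambda^{-\alpha})^{-1/\alpha},\qquad\text{where }x\ge1\text{ solves }x\ell_\alpha(x)=\kappa. \tag{2.7}$$

Theorems 1 and 2 give a complete criterion for a non-degenerate limit whenever $\varphi$ is not slowly varying, for instance if $\mathrm E(N^{1+\epsilon})<\infty$ for some $\epsilon>0$. For $\alpha=0$ we determine all the limit laws, but give only a sufficient condition for attraction.

The family has three explicit boundaries:
$$\mathrm E(z^\eta)=\begin{cases}1-(1-z)^{1/(1+\alpha)}, & \alpha\gamma=1,\\[2pt] 1-\dfrac{1+\sqrt{1+4\kappa(1-z)}}{1+\sqrt{1+4\kappa}}, & \alpha=1,\ \gamma<1,\\[8pt] 1-\exp\{W(\kappa(1-z))-W(\kappa)\}, & \alpha=0.\end{cases}$$
Here $\kappa$ is as in Theorem 2 and $W$ is the Lambert function. In general $\mathrm P(\eta=\infty)=(1-\alpha\gamma)^{1/\alpha}$, read as $e^{-\gamma}$ when $\alpha=0$. So the Sibuya laws in the first line are the only proper non-degenerate limits. In the setting of Theorem 2(i) we have $\mathrm P(\zeta>0)=1/x=\mathrm P(\eta=\infty)$, and no mass is left at intermediate sizes.

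The Galton–Watson tree behind (2.4) is the limiting genealogy of the survivors, with non-branching ancestors erased (Lemmas 2 and 4). The law $B/(1-p)$ is familiar from reduced branching processes [5, 14]. The critical trees, those with $\alpha\gamma=1$, are the pruning-invariant trees of [4].

**Remark.** The second line above is the marginal found in [7] at the time of conditioning. Our proofs use no result of [7], and the formula stated there for $Z(ty)$, $y<1$, cannot hold when $d>0$. It would give $\mathrm P(Z(t)>0\mid Z(ty)=1)\to y^2$. However, a sole survivor of age $st$ keeps the population alive until $t$ with probability $(s/(s+1-y))^2+o(1)$, which is below $y^2$ unless $s=y$. Ages near $ty$ are negligible: the mean number of individuals born before $\epsilon t$ and alive at $ty$ is $O(\epsilon/t)$, whereas $\mathrm P(Z(ty)=1)\asymp1/t$.

## 3 Proof of necessity in Theorem 1

Put
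$$h(u):=u-\Phi(u),\qquad r_k(u):=\mathrm E\Big(\tbinom Nk u^k(1-u)^{N-k}\Big).$$
Then
$$h=\sum_{k\ge1}r_k,\qquad r=\sum_{k\ge2}r_k,\qquad r_1=u(1-\Phi'),\qquad 2r_2=u^2\Phi''=ur'.$$
The function $h$ is increasing, concave and 1-Lipschitz. The function
$$\varphi(u)=\sum\nolimits_{j\ge1}\mathrm P(N>j)\big(1-(1-u)^j\big)$$
is strictly increasing and concave, with $\varphi(0)=0$ and $\varphi(1)<1$. Consequently, for $1\le y\le 1/u$,
$$\varphi\le\Phi'\le2\varphi,\qquad 1\le\frac{\Phi(yu)}{\Phi(u)}\le y^2,\qquad 1\le\frac{r(yu)}{r(u)}\le y^2. \tag{3.1}$$

For $0<w\le1$, let $Q_w(t):=1-\mathrm E((1-w)^{Z(t)})$. Set $R_w(t):=h(Q_w(t))$ for $t\ge0$, and $R_w(t):=w$ for $t<0$. Conditioning on the founder's life gives, for $t\ge0$,
$$Q_w(t)=\mathrm E(R_w(t-L)), \tag{3.2}$$
or equivalently
$$\mathrm E(R_w(t-L);L\le t)-R_w(t)=\Phi(Q_w(t))-w\bar G(t). \tag{3.3}$$
Iterating (3.2) from the constant $w$ produces non-increasing functions bounded by $w$, and the $n$th iterate is within $\mathrm P(S_n\le t)$ of $Q_w(t)$. Hence $Q_w$ is non-increasing and $Q_w\le w$.

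The function $Q=Q_1$ is positive and right-continuous, and tends to zero. We write $R:=R_1$ and $\varphi_t:=\varphi(Q(t))$.

### 3.1 Outline of the proof

Let $\mathrm P_t:=\mathrm P(\cdot\mid Z(t)>0)$. Call an individual *successful* if she or one of her descendants is alive at time $t$. The *trunk* starts at the founder and passes to the successful child for as long as there is exactly one.

For the $n$th trunk individual, let $t-X_n$ be her death time and $K_n$ her number of successful children. The trunk ends at $\nu:=\min\{n:K_n\ne1\}$, and we put $K:=K_\nu$. There are two possibilities. Either $X_\nu<0$, $K=0$ and $Z(t)=1$, or $X_\nu\ge0$ and $K\ge2$.

By the branching property, the trunk is a Markov chain. From $X_0=t$, or from $X_n$ with $K_n=1$, it moves according to
$$\mathrm P_t(X_{n+1}\in dy\mid X_n=x)=\frac{R(y)}{Q(x)}\mathrm P(x-L\in dy),\qquad \mathrm P_t(K_{n+1}=k\mid X_{n+1}=y)=\frac{r_k(Q(y))}{R(y)}. \tag{3.4}$$
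The second formula is for $y\ge0$ and $k\ge1$. The $k$ successful children then found independent populations with law $\mathrm P_y$. Let $\mathcal F_n$ record the trunk up to and including $X_n$, but not $K_n$.

For a Borel set $A\subset[0,\infty)$, let $\sigma$ be the first $n\in[1,\nu]$ with $X_n\in A$, and let $\sigma=\infty$ if there is none. Write $\sum^*$ for summation over those $1\le n\le\nu$ with $n<\sigma$ and $X_n\ge0$, and put $U_n:=Q(X_n)$. From (3.4),
$$\begin{aligned}\mathrm P_t(K=k,\sigma=\infty)&=\mathrm E_t\sum\nolimits^*\frac{r_k(U_n)}{h(U_n)},\qquad k\ge2,\\ \mathrm P_t(K=0,\sigma=\infty)&=\frac{\bar G(t)}{Q(t)}+\mathrm E_t\sum\nolimits^*(1-\Phi'(U_n))\frac{\bar G(X_n)}{h(U_n)}.\end{aligned} \tag{3.5}$$
Side branches of the trunk are extinct by time $t$. Therefore, on $\{\sigma<\infty\}$,
$$\mathrm P_t(Z(t+s)>0\mid\mathcal F_\sigma)=R(X_\sigma+s)/R(X_\sigma). \tag{3.6}$$

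The first three lemmas need only (1.1).

**Lemma 1.** *We have $(1-R(t))\bar G(t)\le\Phi(Q(t))$. Moreover, $1-Q(t+s)/Q(t)=O(\varphi_t)$ for each fixed $s>0$, and $1/\varphi_t=O(t)$.*

In particular, as $u\to0$, we can choose $t$ with $Q(t)\sim u$ and with $Q(t)$ on either prescribed side of $u$.

**Lemma 2.** *For each fixed $M$, the $\mathrm P_t$-probability that the trunk visits $[0,M]$ is $O(\varphi_t)$.*

**Lemma 3.** *(a) For $u>0$ and $y\ge1$, the expected number of $n\le\nu$ with $X_n\ge0$ and $u\le U_n\le yu$ is at most $2(1+\log_2y)/\varphi_t$.*

*(b) Fix $0<\epsilon\le1$ and let $A=\{y\ge0:Q(y)>(1+\epsilon)Q(t)\}$. Then $\mathrm E_t\sum^*1\ge\epsilon/(9\varphi_t)$ for large $t$.*

In the remaining four statements, (2.1) is assumed to hold with a non-degenerate limit, and $g(z):=\mathrm E(z^\eta)$.

**Lemma 4.** *The limits $p_k:=\lim \mathrm P_t(K=k)$ exist, and $p:=p_0=\mathrm P(\eta=1)\in(0,1)$. With $B(s):=\sum_{k\ge2}p_ks^k$, we have $g=pz+B(g)$. For each $k$, uniformly in $A$,*
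$$\mathrm P_t(K=k,\sigma=\infty)=p_k\mathrm P_t(\sigma=\infty)+o(1). \tag{3.7}$$

**Proposition 1.** *If $B\not\equiv0$, then $B''(1-u)=2p_2u^{\alpha-1}$ on $(0,1]$, where $p_2>0$ and $\alpha\le1$.*

**Proposition 2.** *The function $B$ is given by (2.4) with some $\alpha\in[0,1]$. If $\varphi$ is slowly varying, then $\alpha=0$.*

**Proposition 3.** *As $u\to0$, we have $u\varphi'(u)/\varphi(u)\to\alpha$. If $\alpha>0$, then*
$$\bar G(t)\sim\gamma r(Q(t))\sim\alpha\gamma\,\Phi(Q(t)).$$

These statements prove the necessity part of Theorem 1. Lemma 4 and Proposition 2 give (2.3). Proposition 3 gives (1.2), and together with Lemma 1 it gives $\alpha\gamma\le1$.

### 3.2 Proof of the lemmas

**Proof of Lemma 1.** By (3.2), $\Phi(Q(t))=\mathrm E(R(t-L)-R(t))$, and the integrand is non-negative. Restricting to $\{L>t\}$ gives the first claim.

Choose $\epsilon>0$ with $\mathrm P(L\ge\epsilon)\ge\frac12$. The same identity at $t+\epsilon$ gives $R(t)-R(t+\epsilon)\le2\Phi(Q(t))$. Summing such inequalities,
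$$Q(t)-Q(t+s)\le(1+2\lceil s/\epsilon\rceil)\Phi(Q(t)),$$
which is the second claim.

It follows that $\int_{Q(t+1)}^{Q(t)}du/\Phi(u)$ is bounded. By (3.1),
$$\frac1{4\varphi_t}\le\int_{Q(t)}^{2Q(t)}\frac{du}{\Phi(u)}=O(t).\qquad\square$$

**Proof of Lemma 2.** Take $A=[0,M]$, and choose $s$ with $R(s)\le R(M)/2$. By (3.6),
$$\tfrac12\mathrm P_t(\sigma<\infty)\le1-Q(t+s)/Q(t).$$
Now apply Lemma 1. $\square$

**Proof of Lemma 3.** Put $V_n:=1_{\{n\le\nu\}}/R(X_n)$. This sequence is bounded by $1/R(t)$ and is eventually zero. By (3.4), $\mathrm E_t(V_1)=1/Q(t)$, and
$$\mathrm E_t(V_{n+1}\mid\mathcal F_n)=(1-\Phi'(U_n))V_n\qquad\text{on }\{n\le\nu,\ X_n\ge0\}.$$
If $n=\nu$ and $X_n<0$, then $V_n=1$ and $V_{n+1}=0$.

(a) Start from the first $n$ with $U_n\ge u$. By telescoping, the expected sum of $\Phi'(U_n)V_n$ from there on is at most $1/h(u)$. Since $U_n\ge Q(t)$, each term with $U_n\le2u$ is at least $\varphi_t/(2h(u))$. This gives the bound $2/\varphi_t$ for $[u,2u]$. Cover $[u,yu]$ by such intervals.

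(b) Telescoping up to $\sigma$ gives
$$\frac1{Q(t)}=\mathrm E_t\sum\nolimits^*\Phi'(U_n)V_n+\mathrm E_t(V_\sigma;\sigma<\infty)+\mathrm P_t(K=0,\sigma=\infty).$$
In the sum $\Phi'(U_n)\le2(1+\epsilon)\varphi_t$, while $V_\sigma\le1/h((1+\epsilon)Q(t))$. Multiplying by $Q(t)$, we get
$$\liminf_{t\to\infty}\varphi_t\,\mathrm E_t\sum\nolimits^*1\ge\frac{\epsilon}{2(1+\epsilon)^2}\ge\frac\epsilon8.\qquad\square$$

**Proof of Lemma 4.** For $z<1$, the functions $g_t(z):=\mathrm E_t(z^{Z(t)})\le z$ satisfy
$$g_t(z)=z\mathrm P_t(K=0)+\mathrm E_t\big(g_{X_\nu}(z)^K;K\ge2\big).$$
The maps $s\mapsto s^k$ are uniformly Lipschitz on $[0,z]$. By Lemma 2, we may therefore replace $g_{X_\nu}$ by $g$ at a cost $o(1)$. So every subsequential limit $(p_k)$ satisfies $g=p_0z+B(g)$.

Comparing linear terms gives $p_0=\mathrm P(\eta=1)<1$. If $p_0=0$, then $g\le g^2$, whence $\eta=\infty$ almost surely, which is excluded. The range of $g$ is thus a non-trivial interval, on which the equation determines $B$. Hence the limits $p_k$ exist.

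Given $\mathcal F_\sigma$ with $X_\sigma=y$, we have $K_\sigma=1$ with probability $r_1(Q(y))/R(y)$, which tends to 1 as $y\to\infty$. In that event, $K$ has its $\mathrm P_y$-law. Lemma 2 now gives
$$\mathrm P_t(K=k,\sigma<\infty)=p_k\mathrm P_t(\sigma<\infty)+o(1)$$
uniformly in $A$, and (3.7) follows by subtraction. $\square$

### 3.3 Proof of the propositions

**Proof of Proposition 1.** We choose the observation time by a first passage rule. A device of this kind is applied to $tQ(t)$ in [7]. Fix $0<\lambda_0<\lambda<1$, and for $\Delta>0$ put
$$\Lambda(y):=\frac{Q(y+\Delta)}{Q(y)},\qquad t:=\inf\{y\ge0:\Lambda(y)\ge\lambda\},\qquad A:=\{y\ge0:\Lambda(y)<\lambda_0\}.$$
By Lemma 1, $t$ is finite. Let $\Delta\to\infty$. Right-continuity gives $\lambda\le\Lambda(t)\le Q(\Delta)/Q(t)$, so $t\to\infty$. Also $\Lambda(t)\le\Lambda(t-1)Q(t-1)/Q(t)$, so $\Lambda(t)\to\lambda$.

By (3.6) and Lemma 2, $\mathrm P_t(Z(t+\Delta)>0,\sigma<\infty)\le\lambda_0+o(1)$. Therefore
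$$\liminf \mathrm P_t(\sigma=\infty)\ge\lambda-\lambda_0>0.$$

On $\{Z(t+\Delta)>0\}$, the trunk for time $t+\Delta$ extends the trunk for time $t$. Let $K'$ be its terminal value. When $K\ge2$, let $J$ count those of the $K$ successful children whose lines survive to $t+\Delta$. For $k\ge2$, the event $\{K'=k\}$ occurs either through $\{\sigma=\infty,K\ge2,J=k\}$ or in one of three disjoint cases:

1. $\sigma<\infty$, in which case put $y=X_\sigma+\Delta$;
2. $\sigma=\infty$, $K=0$, and $y:=X_\nu+\Delta\ge0$;
3. $\sigma=\infty$, $K\ge2$ and $J=1$, in which case put $y=X_\nu+\Delta$.

Condition on the case, on $y$, and on survival to $t+\Delta$. In the first two cases, the longer trunk continues by (3.4) from position $y$, with its number of successful children still to be drawn. In the third case it restarts with law $\mathrm P_y$. By Lemma 2 at time $t+\Delta$, bounded values of $y$ have vanishing probability. As in Lemma 4, the three cases therefore contribute $c'p_k+o(1)$ to $\mathrm P_t(K'=k)$, with $c'$ independent of $k$.

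On the other hand, $\mathrm P_t(K'=k)\to\lambda p_k$. So along a subsequence there is a constant $c$ such that
$$\mathrm P_t(K\ge2,J=k\mid\sigma=\infty)\to cp_k,\qquad k\ge2.$$

Given the trunk, $J$ is binomial with parameters $K$ and $\Lambda(X_\nu)$. On $\{\sigma=\infty,K\ge2\}$ we have $0\le X_\nu<t$ and $X_\nu\notin A$, so that $\lambda_0\le\Lambda(X_\nu)<\lambda$. By (3.7), $\mathrm P_t(K=j\mid\sigma=\infty)\to p_j$. For fixed $k$, the probabilities $\binom jk\mu^k(1-\mu)^{j-k}$ tend to zero as $j\to\infty$, uniformly in $\mu\in[\lambda/2,\lambda]$. Letting $\lambda_0\uparrow\lambda$, we conclude that
$$\sum\nolimits_{j\ge k}p_j\tbinom jk\lambda^k(1-\lambda)^{j-k}=c(\lambda)p_k,\qquad k\ge2.$$
The constants $c$ converge here because some $p_k$ with $k\ge2$ is positive.

In terms of generating functions,
$$\lambda^2B''(1-\lambda u)=c(\lambda)B''(1-u),\qquad 0<u\le1.$$
Taking $u=1$ shows that $B''(0)>0$, and then that $u\mapsto B''(1-u)/B''(0)$ is multiplicative. Being non-increasing, it equals $u^{\alpha-1}$ for some $\alpha\le1$. $\square$

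**Proof of Proposition 2.** Take $A=\{y\ge0:\varphi_y>2\varphi_t\}$ and put $e_t:=\mathrm P_t(\sigma=\infty)$. We first show that $e_t\not\to0$.

Otherwise choose $M$ such that $e_y\le0.1$ and $r_1(Q(y))/R(y)\ge0.9$ for all $y>M$. Start from any $t>M$. With probability at least $0.81$, the trunk reaches a position $y$ with $\varphi_y>2\varphi_t$, and either $y\le M$ or the trunk restarts from $y$. Since $\varphi\le1$, at most $\lceil\log_2(1/\varphi_t)\rceil$ such rounds are needed to reach $[0,M]$. So this interval is visited with probability at least $0.81\varphi_t^{1/2}$, contradicting Lemma 2.

Let $t\to\infty$ along a sequence with $e_t\to e_*>0$. All terms of $\sum^*$ have $U_n\le u_t:=\varphi^{-1}(2\varphi_t)$, and $u_t\to0$. For $y>0$ and large $t$, define
$$H_t(y):=\mathrm E_t\sum\nolimits^*\frac{\Phi(yU_n)-y\Phi(U_n)}{h(U_n)}=y\,\mathrm E_t\sum\nolimits^*\frac{\varphi(yU_n)-\varphi(U_n)}{1-\varphi(U_n)}.$$
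Write the last numerator as an integral against $d\varphi$, and apply Fubini's theorem and Lemma 3(a). For large $t$, this gives
$$|H_t(y)|\le5y(1+|\log_2y|)\,\frac{\varphi((y\vee1)u_t)}{\varphi(u_t)}. \tag{3.8}$$

For $y\le1$, binomial thinning gives
$$\Phi(yu)-y\Phi(u)=\sum\nolimits_{k\ge2}r_k(u)\big((1-y)^k-1+y\big).$$
So by (3.5) and (3.7),
$$H_t(y)=\mathrm E_t\big((1-y)^K-1+y;\,K\ge2,\sigma=\infty\big)\to e_*\big(B(1-y)-(1-p)(1-y)\big). \tag{3.9}$$
By (3.8), this limit is $O(y\ln(1/y))$ as $y\to0$. Hence $B(1)=1-p>0$, and Proposition 1 applies. Moreover,
$$\int_0^yuB''(1-u)\,du\le B(1)-B(1-y)=O(y\ln(1/y)),$$
which forces $\alpha\ge0$. Integrating twice, with $B(0)=B'(0)=0$ and $B(1)=1-p$, we obtain (2.4). In particular $2p_2=(1-p)(1+\alpha)$, and the limit in (3.9) equals $e_*(1-p)y\ell_\alpha(y)$.

We next extend this limit to $y>1$. For complex $y$ in a compact subset of the open right half-plane, there is $y_0\in(0,1)$ with $|1-yu|\le1-y_0u$ for all small $u$. Since $\Phi''(u)$ is a power series in $1-u$ with non-negative coefficients, the functions
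$$H_t''(y)=\mathrm E_t\sum\nolimits^*U_n^2\Phi''(yU_n)/h(U_n)$$
are analytic there and bounded in modulus by $H_t''(y_0)$. For real $0<y<1$,
$$H_t''(y)=\mathrm E_t\big(K(K-1)(1-y)^{K-2};\sigma=\infty\big)\to2e_*p_2y^{\alpha-1}.$$
By Vitali's theorem, this convergence is locally uniform on $(0,\infty)$. Since $H_t(1)=0$ and $H_t'(1)\to e_*(1-p)$, we get $H_t(y)\to e_*(1-p)y\ell_\alpha(y)$ for all $y>0$.

If $\varphi$ is slowly varying, (3.8) now gives $\ell_\alpha(y)=O(\ln y)$ as $y\to\infty$. Hence $\alpha=0$. $\square$

**Proof of Proposition 3.** Put $\delta:=r/\Phi=u\varphi'/\varphi\in(0,1]$ and $\chi:=2r_2/r=ur'/r$. The function $\chi(u)/u^2=\Phi''(u)/r(u)$ is non-increasing, and
$$\frac{d\ln\delta(u)}{d\ln(1/u)}=1+\delta(u)-\chi(u). \tag{3.10}$$

Take $A$ as in Lemma 3(b). For large $t$, (3.5) gives
$$\mathrm P_t(K\ge2,\sigma=\infty)\ge\epsilon\,\delta(Q(t))/18.$$
Let $\langle\cdot\rangle_t$ denote the normalised average under $\mathrm E_t\sum^*$ with weights $r(U_n)/h(U_n)$. Suppose $t\to\infty$ with $\delta(Q(t))$ bounded away from zero. Then (3.5), (3.7) and Lemma 1 give
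$$\langle\chi(U_n)\rangle_t\to\frac{2p_2}{1-p}=1+\alpha,\qquad \Big\langle\frac{\bar G(X_n)}{r(U_n)}\Big\rangle_t\to\gamma. \tag{3.11}$$
In these averages, $Q(t)\le U_n\le(1+\epsilon)Q(t)$.

Now let $u\to0$ with $\delta(u)$ bounded away from zero. By (3.1), relation (3.11) applies to both of the following choices of $t$.

- If $u\le Q(t)\sim u$, then $\chi(U_n)\le(1+\epsilon+o(1))^2\chi(u)$.
- If $u\ge(1+\epsilon)Q(t)\sim u$, then $\chi(U_n)\ge(1+\epsilon+o(1))^{-2}\chi(u)$.

Since $\epsilon$ is arbitrary, $\chi(u)\to1+\alpha$. Thus the right side of (3.10) is $\delta-\alpha+o(1)$, uniformly on each set $\{\delta\ge\epsilon'\}$ with $\epsilon'>0$.

If $\delta(u)\ge\alpha+\epsilon$ for arbitrarily small $u$, then (3.10) drives $\delta$ to infinity, which is impossible. Suppose next that $\alpha>0$ and $\delta(u)\le\alpha-\epsilon$ for arbitrarily small $u$. Then (3.10) drives $\delta$ below every $\epsilon'>0$ and keeps it there. This makes $\varphi$ slowly varying, contrary to Proposition 2. Hence $\delta\to\alpha$.

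Finally let $\alpha>0$. Since $X_n\le t$, the second limit in (3.11) gives
$$\limsup\bar G(t)/r(Q(t))\le(1+\epsilon)^2\gamma.$$
For the lower bound at time $s$, choose $t$ with $Q(s)>(1+\epsilon)Q(t)\sim Q(s)$. Then $X_n>s$ in the average, so
$$\liminf\bar G(s)/r(Q(s))\ge(1+\epsilon)^{-2}\gamma.$$
Let $\epsilon\to0$. $\square$

## 4 Proof of Theorems 2 and 3

We use Karamata's theorems and the monotone density theorem [1, Ch. 1]. Under (1.2) with $\alpha>0$, they give
$$r(u)\sim\alpha\Phi(u),\qquad \int_u^1\frac{dx}{\Phi(x)}\sim\frac1{\alpha\varphi(u)},\qquad u\to0. \tag{4.1}$$
If also $a<\infty$, then $\alpha t\varphi(q(t))\to a$, and $q$ is regularly varying with index $-1/\alpha$. By (1.3), $\int_t^\infty\Phi(q(s))\,ds=aq(t)$.

### 4.1 Sufficiency in Theorem 2(i) and (ii)

**Lemma 5.** *Assume (1.2) with $\alpha>0$. Let $u(t)\in(0,1]$ be non-increasing and tend to zero, with $u(t)=1$ for $t<0$. Suppose that, for some finite $d,\theta\ge0$,*

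*(a) $\bar G(t)/\Phi(u(t))\to d$;*

*(b) for each small $c>0$ and $m=\lceil c/\varphi(u(t))\rceil$, the ratio $u(t-S_m)/u(t)$ tends in probability to a constant $\omega=1+\theta c+o(c)$;*

*(c) $\mathrm E\big(u(t-L);L\le t,\ u(t-L)>2u(t)\big)=o(\Phi(u(t)))$.*

*Then the upper and lower limits $\rho_+$ and $\rho_-$ of $Q_w(t)/u(t)$ are finite, and*
$$\rho_+^{1+\alpha}-\theta\rho_+\le dw\le\rho_-^{1+\alpha}-\theta\rho_-.$$

**Proof.** Put $\rho:=R_w/u$ and $\rho^*(t):=\sup_{0\le s\le t}\rho(s)$, and note that $R_w\sim Q_w$. Fix $c$ with $\omega<2$, and let
$$Y_i:=t-S_i,\qquad\tau:=m\wedge\min\{i:u(Y_i)>2u(t)\},\qquad\Omega:=\{u(Y_m)\le2u(t)\}.$$
Then $\mathrm P(\Omega)\to1$ and $m\Phi(u(t))\sim cu(t)$. The positions $Y_i$ with $i<\tau$ tend to infinity uniformly, as does $Y_m$ on $\Omega$.

If $u(Y_\tau)>4u(t)$, the last step has more than doubled $u$. So by (c),
$$\mathrm E(u(Y_\tau);Y_\tau\ge0,\Omega^c)\le4u(t)\mathrm P(\Omega^c)+m\,o(\Phi(u(t)))=o(u(t)).$$
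Summing (3.3) along the walk up to $\tau$ and dividing by $u(t)$, we get
$$\mathrm E\Big(\rho(Y_m)\frac{u(Y_m)}{u(t)};\Omega\Big)-\rho(t)+o(\rho^*(t))=\frac{c+o(1)}m\,\mathrm E\sum_{i<\tau}\frac{\Phi(Q_w(Y_i))-w\bar G(Y_i)}{\Phi(u(t))}. \tag{4.2}$$
By monotonicity of $Q_w$, together with (a), (b) and (3.1), the right side is at least
$$(c+o(1))\frac{\Phi(Q_w(t))}{\Phi(u(t))}-cdw\omega^2-o(1).$$

Suppose $\rho$ were unbounded. Then we could let $t\to\infty$ with $\rho(t)\ge\rho^*(t)/2\to\infty$. The left side of (4.2) would be $O(\rho(t))$. The right side would be of larger order, because $\varphi(\rho(t)u(t))/\varphi(u(t))\to\infty$. Hence $\rho$ is bounded.

Along a sequence with $\rho(t)\to\rho_+$, we obtain
$$(\omega-1)\rho_+\ge c(\rho_+^{1+\alpha}-dw\omega^2).$$
Dividing by $c$ and letting $c\to0$ proves the first inequality.

For the second, let $C$ denote constants independent of $c$. For $i<\tau$ we have $Q_w(Y_i)\le Cu(t)$, so the right side of (4.2) is at most $Cc$. Therefore
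$$\mathrm E(R_w(Y_m)-R_w(t);\Omega)\le(Cc+o(1))u(t).$$
On $\Omega$, for $i<m$, (3.1) gives
$$\Phi(Q_w(Y_i))-\Phi(Q_w(t))\le C\varphi(u(t))\big(R_w(Y_m)-R_w(t)\big).$$
Insert these bounds, and $\bar G(Y_i)\ge\bar G(t)$, into (4.2). Along a sequence with $\rho(t)\to\rho_-$, this yields
$$(\omega-1)\rho_-\le c(\rho_-^{1+\alpha}-dw+Cc).$$
Divide by $c$ and let $c\to0$. $\square$

Under (2.5) and (2.6), Lemma 5 applies with $u=v$, $d=1$ and $\theta=0$. It gives $Q_w(t)\sim w^{1/(1+\alpha)}v(t)$, which is sufficiency in (ii).

Under (1.4), take $u=q$ and $d=\alpha\kappa$. The law of large numbers gives (b) with $\omega=(1-\alpha c)^{-1/\alpha}$, so $\theta=1$. The event in (c) requires $L>\epsilon t$ for some fixed $\epsilon>0$. For any $M$, the expectation in (c) is therefore at most
$$q(M)\bar G(\epsilon t)+\bar G(t-M)-\bar G(t)\le\big(Cq(M)+o(1)\big)\Phi(q(t)), \tag{4.3}$$
and (c) follows. Also $\rho_->0$, by the last claim of Lemma 1 and the bound $Q_w\ge wQ$. Thus, for every $\kappa\ge0$,
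$$Q_w(t)/q(t)\to x_w,\qquad\text{where }x_w\ge1\text{ solves }x_w\ell_\alpha(x_w)=\kappa w. \tag{4.4}$$

Put $x=x_1$ and $\pi=x_w/x$. Since $\ell_\alpha(x\pi)=\ell_\alpha(x)+x^\alpha\ell_\alpha(\pi)$, the equation in (4.4) becomes
$$\kappa(\pi-w)+x^{1+\alpha}\pi\ell_\alpha(\pi)=0.$$
For $\kappa>0$, this is (2.3) with $w=1-z$ and $\gamma=\kappa x^{-1-\alpha}$. Equivalently, $x=(1-\alpha\gamma)^{-1/\alpha}$. This proves sufficiency in (i). The same algebra applies when $\alpha=0$, with $x=e^\gamma$.

### 4.2 Necessity in Theorem 2(i) and (ii)

By Proposition 3, condition (1.2) holds and $\bar G\sim d\,\Phi(Q)$, where now $d:=\alpha\gamma$.

*The case $d=1$.* Here $\bar G>0$ and $v\sim Q\sim R$, and (3.3) gives
$$\mathrm E(R(t-L)-R(t);L\le t)=o(\bar G(t)).$$
For large $t$, on the event in (2.6), the integrand is at least a positive constant times $v(t-L)$. This proves (2.6).

To prove (2.5), run the walk $Y_i=t-S_i$ for $n(t)$ steps, stopping earlier if $R(Y_i)>(1+\epsilon)R(t)$. Before stopping, $\bar G(Y_i)=O(\bar G(t))$. So a jump below zero has probability $O(n(t)\bar G(t))=O(v(t))$. The other increments of $R(Y_i)$ are non-negative, and their expected sum is $o(n(t)\bar G(t))=o(R(t))$. Hence $R(t-S_{n(t)})/R(t)\to1$ in probability. Since $\bar G\sim\Phi(R)$, this gives (2.5).

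*The case $d<1$.* Integrating (3.3) gives
$$I(t):=\int_0^t\bar G(s)R(t-s)\,ds=\int_0^t\big(\bar G(s)-\Phi(Q(s))\big)ds.$$
If $a=\infty$, the right side would tend to $-\infty$. So $a<\infty$. Whenever $a<\infty$, dominated convergence gives $I(t)\to0$, and therefore
$$I(t)=\int_t^\infty\big(\Phi(Q(s))-\bar G(s)\big)ds. \tag{4.5}$$

We record a fact that will be used twice. Under (1.2) with $\alpha>0$,
$$a<\infty\ \text{ and }\ Q=O(q)\quad\Longrightarrow\quad I(t)\sim aQ(t). \tag{4.6}$$
Indeed, Lemma 1 then gives $Q\asymp q$ and $\bar G(t)=O(q(t)/t)$. In the definition of $I$, the integral over $[0,t/2]$ is asymptotic to $aQ(t)$, by Lemma 1 and dominated convergence. The rest is at most $\bar G(t/2)\int_0^tR=o(q(t))$.

To verify $Q=O(q)$, put $F(t):=\int_t^\infty\Phi(Q(s))\,ds$. Then $I\sim(1-d)F$ and $t\Phi(Q(t/2))\le4F(t/4)$. Splitting $I$ at $t/2$ as above gives
$$F(t)\le CQ(t/2)+o(F(t/4)).$$
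Given $\epsilon>0$, choose $C_\epsilon$ with $t\varphi(C_\epsilon q(t))\ge4/\epsilon$ for large $t$. Considering whether or not $Q(t/2)$ exceeds $C_\epsilon q(t)$, we find
$$Q(t/2)\le C_\epsilon q(t)+\epsilon F(t/4).$$
For small $\epsilon$ and large $t$, the last two displays imply
$$\frac{F(t)}{q(t)}\le C'+\frac12\,\frac{F(t/4)}{q(t/4)}.$$
So $F=O(q)$, and then $Q=O(q)$.

By (4.6), $y:=(1-d)F/a\sim Q$. Hence $-y'/\Phi(y)\to(1-d)/a$, and integration gives $y(t)=q((1-d+o(1))t)$. Thus $Q\sim(1-d)^{-1/\alpha}q$. Together with $\bar G\sim\gamma r(Q)$, this is (1.4) with the stated $\kappa$.

### 4.3 Proof of Theorem 2(iii) and completion of Theorem 1

It suffices to prove (4.4) with $\alpha=0$. Under (1.5), Karamata's theorem for power series gives
$$u\varphi'(u)\sim C(\ln(1/u))^{-1-\beta}.$$
The function $\xi:=-\ln q$ is concave and satisfies $a\xi'=\varphi(q)$. With $c_1:=a\beta/(1+\beta)$, it follows that
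$$\xi(t)\asymp t^{1/(1+\beta)},\qquad \xi'(t)\sim\frac{\xi(t)}{(1+\beta)t},\qquad \xi''(t)=O\Big(\frac{\xi'(t)}t\Big),\qquad r(q(t))\sim\frac{c_1q(t)}t.$$
Since $\beta>1$, we have $\xi'(t)^2=o(1/t)$. Also $\bar G(t)\sim\kappa c_1q(t)/t$, so $L$ has all moments.

Fix $w$ and let $x=x_w>1$. Extend $h$ by the constant $h(1)$ to $(1,\infty)$, and put
$$\mu(t):=\frac{h(xq(t))}{xq(t)},\qquad f_\theta(t):=\frac{q(t)}{(1+t)^\theta},\quad\theta\ge0.$$
Uniformly in $0\le s\le\sqrt t$,
$$\mu(t-s)=1-a\xi'(t)-\frac{c_1\ln x+o(1)}t,\qquad \frac{f_\theta(t-s)}{f_\theta(t)}=1+s\Big(\xi'(t)+\frac\theta t\Big)+o\Big(\frac{1+s^2}t\Big).$$
Multiplying and taking expectations, we obtain
$$\mathrm E\big((\mu f_\theta)(t-L);L\le\sqrt t\big)=f_\theta(t)\Big(1+\frac{a\theta-c_1\ln x+o(1)}t\Big). \tag{4.7}$$

Longer lives are negligible:
$$\mathrm E\big(q(t-L);\sqrt t<L\le t\big)=o(q(t)/t). \tag{4.8}$$
To see this, fix a large integer $M$. The range $L>t-M$ contributes at most $\bar G(t-M)-\bar G(t)=o(q(t)/t)$. The rest is at most a constant times $\sum q(j)q(t-j)/j$, summed over $\sqrt t-1\le j\le t-M$. With $y=\min(j,t-j)$, concavity of $\xi$ gives
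$$q(j)q(t-j)/q(t)\le e^{y\xi'(y)-\xi(y)}=O(e^{-\xi(y)/2}).$$
So the sum is at most a constant times $t^{-1}q(t)\big(o(1)+\sum_{j\ge M}e^{-\xi(j)/2}\big)$. Letting $M\to\infty$ proves (4.8).

Because $x\ln x=\kappa w$, relations (4.7) and (4.8) imply
$$w\bar G(t)+\mathrm E\big(h(xq(t-L));L\le t\big)=xq(t)+o(q(t)/t).$$
Concavity gives $|h(u)-h(u')|\le|u-u'|\,h(u')/u'$. Subtracting from (3.2), we see that $D:=|Q_w-xq|$ satisfies
$$D(t)\le \mathrm E\big((\mu D)(t-L);L\le t\big)+o(q(t)/t). \tag{4.9}$$

We use the following comparison. Suppose that $f\ge D$ on $[0,t_0]$ and that $f$ satisfies the reverse of (4.9), with the same error term, for $t>t_0$. Then $(D-f)^+(t)\le \mathrm E((D-f)^+(t-L);L\le t)$ for all $t$, and iteration gives $D\le f$.

By (4.7) and (4.8), this applies to a large multiple of $q$. So $D=O(q)$, and by (4.8) the expectation in (4.9) may be restricted to $L\le\sqrt t$.

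Now fix $\theta>0$ with $a\theta<c_1\ln x$, and fix $\epsilon>0$. By (4.7), the function $\epsilon q+Mf_\theta$ satisfies the reverse of the restricted inequality beyond some $t_0$ that does not depend on $M\ge0$. Taking $M$ large gives $D\le\epsilon q+Mf_\theta$. Hence $D=o(q)$, which proves (iii).

It remains to show that every law in Theorem 1 occurs. For $\alpha>0$, take $\Phi(u)=u^{1+\alpha}/(1+\alpha)$. For $\alpha=0$, take any critical law satisfying (1.5).

If $\alpha\gamma<1$, define $q$ with $a=1$. The function $r(q(t))$ is decreasing and integrable, so some $L$ with mean 1 has $\bar G(t)=\kappa r(q(t))$ for large $t$. Then (i) or (iii) applies.

If $\alpha\gamma=1$, take $\bar G(t)=(1+t)^{-s}$ with $1<s<1+1/\alpha$. Then $n(t)=o(t)$, so (2.5) follows from the law of large numbers, and (2.6) follows as in (4.3). This completes the proofs of Theorems 1 and 2.

### 4.4 Proof of Theorem 3

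Let $h_n$ be the $n$th iterate of $h$. We use Goldstein's inequalities [2],
$$-w\mathrm P(S_n\le t)\le Q_w(t)-h_n(w)\le w\mathrm P(S_n>t). \tag{4.10}$$
They follow from (3.2) by induction on $n$, since $h$ is increasing and 1-Lipschitz.

Suppose that $a<\infty$, and let $w=w(t)$ satisfy $t\varphi(w)=O(1)$. Put $m=\lfloor t/a\rfloor$. Then
$$Q_w(t)=h_m(w)+o(w),\qquad \int_{h_m(w)}^w\frac{du}{\Phi(u)}\sim\frac ta. \tag{4.11}$$
The first relation follows from (4.10) with $n=\lfloor(1\pm\epsilon)m\rfloor$, the law of large numbers, and the bound $|h_n(w)-h_m(w)|\le|n-m|\Phi(w)$. The second follows from $\Phi(h(u))\sim\Phi(u)$.

Since $Q_w(t)$ is 1-Lipschitz in $w$, convergence to $\zeta$ is equivalent to
$$Q_{\lambda Q(t)}(t)/Q(t)\to\psi(\lambda):=1-\mathrm E(e^{-\lambda\zeta}),\qquad\lambda>0.$$

*Sufficiency.* By (4.4), $Q\sim xq$. Apply (4.11) with $w=\lambda Q(t)$, and use (4.1). This gives (2.7).

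*Necessity.* By Fatou's lemma $\mathrm E(\zeta)\le1$. Thus $\psi$ is strictly increasing and strictly concave, with $0<\psi(\lambda)<\lambda$.

We first show that $a<\infty$. Put $a(t):=\int_0^t\bar G=o(t)$, $c:=\psi(1)/3$ and $n:=\lfloor ct/a(t)\rfloor$. Then $\mathrm P(S_n>t)\le na(t)/t\le c$. By (4.10), $h_n(Q(t))\ge cQ(t)$ for large $t$, so that
$$Q(t)\ge n\Phi(cQ(t))\ge nc^2\Phi(Q(t)).$$
Hence $\varphi_t=O(a(t)/t)$. Lemma 1 and the inequality $\varphi(u)\ge u\varphi(1)$ now give
$$\bar G(t)=O(\varphi_t^2)=O(a(t)^2/t^2).$$
Dividing by $a(t)^2$ and integrating, we get $1/a(t)-1/a=O(1/t)$. Since $a(t)=o(t)$, this forces $a<\infty$. It also follows that $t\varphi_t=O(1)$.

Now (4.11) gives $h_m(\lambda Q(t))/Q(t)\to\psi(\lambda)$. This is the situation of Slack's converse [9], and we include a short argument. By concavity, $h_m'(\lambda Q(t))\to\psi'(\lambda)$. The mean value theorem gives
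$$h'(u)\le\Phi(h(u))/\Phi(u)\le h'(h(u)).$$
Multiplying along the iterates,
$$h_m'(w)\le\Phi(h_m(w))/\Phi(w)\le h_m'(w)/h'(w).$$
With (3.1) and Lemma 1, we obtain
$$\Phi(\psi(\lambda)u)/\Phi(\lambda u)\to\psi'(\lambda)>0,\qquad u\to0.$$

So $\Phi(yu)/\Phi(u)$ has a finite positive limit for all $y$ in an interval. This implies regular variation [1, Theorem 1.4.1], and (3.1) places the index $1+\alpha$ in $[1,2]$. Thus (1.2) holds and $\psi'=(\psi/\lambda)^{1+\alpha}$. Strict concavity excludes $\alpha=0$. Solving the equation gives $\psi^{-\alpha}=\lambda^{-\alpha}+x^\alpha$, where $x\ge1$ because $\psi\le1$.

By (4.1) and (4.11), $x^\alpha/(\alpha\varphi_t)\sim t/a$, that is, $Q\sim xq$. Relations (4.5) and (4.6) then yield
$$\int_t^\infty\bar G(s)\,ds=\big(x^{1+\alpha}-x+o(1)\big)aq(t).$$
By the monotone density theorem, (1.4) holds with $\kappa=x\ell_\alpha(x)$. $\square$

## References

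1. N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.
2. M. I. Goldstein. Critical age-dependent branching processes: single and multitype. *Z. Wahrsch. verw. Geb.* 17 (1971), 74–88.
3. M. I. Goldstein and F. M. Hoppe. Limit theorems for the critical age-dependent branching process with infinite variance. *Stoch. Process. Appl.* 5 (1977), 297–305.
4. Y. Kovchegov and I. Zaliapin. Invariance and attraction properties of Galton–Watson trees. *Bernoulli* 27 (2021); arXiv:1911.08095.
5. A. N. Lagerås and S. Sagitov. Reduced branching processes with very heavy tails. *J. Appl. Probab.* 45 (2008); arXiv:0710.2755.
6. S. V. Nagaev and V. Wachtel. The critical Galton–Watson process without further power moments. *J. Appl. Probab.* 44 (2007), 753–769.
7. S. Sagitov. Critical branching as a pure death process coming down from infinity. *J. Appl. Probab.* 60 (2023), 607–628; cited from arXiv:2111.04274.
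8. R. S. Slack. A branching process with mean one and possibly infinite variance. *Z. Wahrsch. verw. Geb.* 9 (1968), 139–145.
9. R. S. Slack. Further notes on branching processes with mean 1. *Z. Wahrsch. verw. Geb.* 25 (1972), 31–38.
10. V. A. Vatutin. A limit theorem for a critical age-dependent branching process with infinite variance. *Theory Probab. Appl.* 21 (1977), 839–842.
11. V. A. Vatutin. Discrete distributions of the number of particles in critical Bellman–Harris branching processes. *Theory Probab. Appl.* 22 (1977), 146–152.
12. V. A. Vatutin. A new limit theorem for the critical Bellman–Harris branching process. *Math. USSR-Sb.* 37 (1980), 411–423.
13. V. A. Vatutin. On a class of limit theorems for a critical Bellman–Harris branching process. *Teor. Veroyatnost. i Primenen.* 26 (1981), 818–824.
14. A. L. Yakymiv. Reduced branching processes. *Theory Probab. Appl.* 25 (1980), 584–588.
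15. A. M. Zubkov. Limiting distributions of the distance to the closest common ancestor. *Theory Probab. Appl.* 20 (1975), 602–612.
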